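\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cantor}{2^\omega}
\newcommand{\power}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bv}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\title{Invariant volumes without the division paradox\footnote{2020 AMS subject classification 03E25, 03E35, 03E55, 28C10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that in ZF+DC the Banach--Tarski paradox and the division paradox can fail together, answering a question of Taylor and Wagon. Neither the Kinna--Wagner principle nor the partition principle for power sets implies the Banach--Tarski paradox.
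\end{abstract}

\section{Introduction}

The usual way to remove the Banach--Tarski paradox is to replace the axiom of choice with DC and the Lebesgue measurability of all sets of reals \cite{solovay}. By a result of Sierpi\'nski, the quotient $\R/\Q$ then does not inject into $\R$, so the real line can be divided into strictly more classes than it has points. Taylor and Wagon \cite{tw} call this the \emph{division paradox}. They argue that it is as disturbing as the paradox it replaces, and raise the question whether both can be avoided. In this paper I show that they can, in several strong senses.

Say that \emph{there is a volume} if for every $n\geq 1$, Lebesgue measure on $\R^n$ extends to a finitely additive, isometry invariant measure defined on all subsets of $\R^n$. If the extensions are countably additive, say that there is a \emph{$\sigma$-additive volume}. A volume clearly rules out the Banach--Tarski paradox. The first theorem answers the question, with no large cardinal assumption.

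\begin{theorem}
\label{1theorem}
If ZF is consistent, then so is ZF+DC together with the following statements: there is a $\sigma$-additive volume, and for every analytic equivalence relation $E$ on a Polish space $X$, the quotient $X/E$ injects into $\R$.
\end{theorem}

\noindent In particular, both $\R/\Q$ and the set of all countable sets of reals have cardinality $|\R|$ in this model. One may object that a division paradox could still arise from a more complicated partition, or from a larger set. To address this, consider two global principles.

\begin{enumerate}
\item[(A)] Every set injects into $\delta\times\R$ for some ordinal $\delta$.
\item[(B)] For every set $Y$, every surjective image of $\power(Y)$ injects into $\power(Y)$.
\end{enumerate}

\noindent Principle (B) is the partition principle for power sets. For $Y=\omega$ it says that no partition of the reals whatsoever has too many classes. Principle (A) implies the Kinna--Wagner principle, which asserts that every set injects into the power set of an ordinal. This in turn implies that every set can be linearly ordered.

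\begin{theorem}
\label{2theorem}
If ZF is consistent, then so is ZF+DC+(A)+(B)+there is a volume.
\end{theorem}

\begin{corollary}
If ZF is consistent, then the Banach--Tarski paradox is not provable in ZF+DC from the Kinna--Wagner principle, the ordering principle, or the axiom of choice for finite sets.
\end{corollary}

\noindent The ordering principle cannot be replaced with the order extension principle here, since the latter implies the paradox \cite{pruss}. Countable additivity can be added to Theorem~\ref{2theorem}, and I determine its exact cost.

\begin{theorem}
\label{3theorem}
The theory ZF+DC+(A)+(B)+there is a $\sigma$-additive volume is equiconsistent with ZFC+there is a measurable cardinal.
\end{theorem}

The closest earlier work treats the two halves of these theorems separately. Solovay found a model of ZF+DC with a total invariant extension of Lebesgue measure, using no large cardinals; see Sacks \cite{sacks} and Pincus and Solovay \cite{ps}. His idea of measuring a set by the probability that a fresh random real belongs to it is the basis of Section~\ref{samplingsection}. On the other side, Pincus \cite{pincus} and Holy and Schilhan \cite{hs} built models of DC and the ordering principle in which choice fails. Larson and Zapletal \cite{lz} showed that an injection of $\R/\Q$ into $\R$ does not yield a Vitali set. Zapletal \cite{zapletal} recently obtained DC and the Boolean prime ideal theorem without a Vitali set, but in any such model the Hahn--Banach theorem holds, and with it the Banach--Tarski paradox \cite{pawlikowski}. The full partition principle is now known not to imply the axiom of choice \cite{openai}. I do not know whether it implies the Banach--Tarski paradox.

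All the models are symmetric extensions by measure algebras. The point of the constructions is to label equivalence classes with independent random reals. Such a labeling is injective, yet its distribution keeps every symmetry of the objects being labeled. In Section~\ref{samplingsection}, I isolate the notion of a sampling sequence and show that it produces a volume. Sections~\ref{exampleIsection} and~\ref{exampleIIsection} contain two constructions of symmetric systems with a sampling sequence; they give Theorem~\ref{1theorem} and Theorem~\ref{2theorem} respectively. Section~\ref{strengthsection} completes the proof of Theorem~\ref{3theorem}.

The set theoretic terminology is that of \cite{jech}, and the ground model $V$ satisfies ZFC. The letter $\lambda$ denotes the coin tossing measure on $\cantor$. A \emph{probability algebra} is a complete Boolean algebra $B$ with a strictly positive $\sigma$-additive probability $P$; it is c.c.c. Its \emph{weight} is the least size of a set which completely generates it. Automorphisms and embeddings of probability algebras always preserve $P$. A \emph{$B$-real} is an element of $B^\omega$. I view it both as a name for a point of $\cantor$ and as a $\cantor$-valued random variable, and call it \emph{uniform} if its distribution is $\lambda$. Borel functions can be applied to $B$-reals, and automorphisms commute with this operation. The Boolean value of a statement $\phi$ is $\bv{\phi}$. Finally, a \emph{$\lambda$-automorphism} is a Borel bijection of $\cantor$ preserving $\lambda$.

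\section{Sampling sequences}
\label{samplingsection}

\begin{definition}
A \emph{system} is a triple $\langle B,G,\theta\rangle$, where $B$ is a probability algebra, $G$ is a group of automorphisms of $B$, and $\theta$ is an uncountable regular cardinal. A set is \emph{small} if its cardinality is less than $\theta$. For $S\subset B$ write $G_{(S)}$ for the pointwise stabilizer of $S$. The set $S$ \emph{supports} a name if $G_{(S)}$ fixes that name. A name is \emph{symmetric} if it has a small support and the same is true hereditarily of the names appearing in it.
\end{definition}

\noindent The groups $G_{(S)}$ for small $S$ generate a normal, $\theta$-complete filter of subgroups. Thus, if $K\subset B$ is a generic filter, the values of symmetric names form a transitive model $N$ of ZF between $V$ and $V[K]$ \cite[Chapter 15]{jech}. I call it the \emph{model of the system}. Every $B$-real is a symmetric name. The following is a standard preservation argument; see \cite{karagila}.

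\begin{proposition}
\label{dcproposition}
In $V[K]$, the model $N$ is closed under sequences of length less than $\theta$. In particular, $N$ contains all reals of $V[K]$ and satisfies DC.
\end{proposition}

\begin{proof}
Let $f\colon\gamma\to N$ be a function in $V[K]$, with $\gamma<\theta$. By the c.c.c., there is in $V$ a sequence $\langle\tau_i\colon i<\delta\rangle$ of symmetric names, with $\delta<\theta$, whose values cover the range of $f$. The union of their supports is small, so the sequence of their values is in $N$. Let $h\colon\gamma\to\delta$ be a function in $V[K]$ such that $f(\xi)=\tau_{h(\xi)}/K$. It has a name built from check names and a small set of Boolean values, so $h\in N$. It follows that $f\in N$.
\end{proof}

\begin{definition}
A \emph{twist} is a Borel function $F\colon\cantor\times\cantor\to\cantor$ such that $F(z,\cdot)$ is a $\lambda$-automorphism for every $z$.
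\end{definition}

\begin{definition}
\label{samplingdefinition}
A sequence $\langle u_\alpha\colon\alpha<\theta\rangle$ of $B$-reals is a \emph{sampling sequence} for the system $\langle B,G,\theta\rangle$ if
\begin{enumerate}
\item every $g\in G$ fixes $u_\alpha$ for all $\alpha$ outside a small set;
\item whenever $S\subset B$ is small, $F$ is a twist, and $p$ is a $B$-real, then for all $\alpha$ outside a small set there is $g\in G_{(S)}$ with $gu_\alpha=F(p,u_\alpha)$.
\end{enumerate}
The sequence is \emph{exchangeable} if in addition
\begin{enumerate}
\item[3.] for every small $S\subset B$ there is a small set $J\subset\theta$ such that for all $\alpha,\beta\notin J$ there is $g\in G_{(S)}$ with $gu_\alpha=u_\beta$.
\end{enumerate}
\end{definition}

\noindent Twists account for all $\lambda$-automorphisms of the extension, by the following routine observation.

\begin{proposition}
\label{twistproposition}
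For every $\lambda$-automorphism $T$ in $V[K]$ there are a twist $F$ and a $B$-real $p$ in $V$ such that $T=F(p/K,\cdot)$.
\end{proposition}

\begin{proof}
The set $Z$ of codes for pairs consisting of a $\lambda$-automorphism and its inverse is coanalytic. Choose a $B$-real $p$ which is forced to belong to $Z$ and whose value codes $\langle T,T^{-1}\rangle$. By Shoenfield absoluteness, every Borel set disjoint from $Z$ is null for the distribution of $p$. As $Z$ is universally measurable, it contains a Borel set $Z'$ of full measure. Let $F(z,\cdot)$ be the automorphism coded by $z$ if $z\in Z'$, and the identity otherwise. The graph of $F$ is analytic, so $F$ is Borel. By absoluteness, the same description of $F$ is valid in $V[K]$.
\end{proof}

\begin{theorem}
\label{measuretheorem}
Suppose that $\langle B,G,\theta\rangle$ has a sampling sequence. In the model of the system there is a finitely additive probability measure $\mu$ on $\power(\cantor)$ invariant under all $\lambda$-automorphisms. If the sequence is exchangeable, or if $\theta$ is measurable in $V$, then $\mu$ can be chosen $\sigma$-additive.
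\end{theorem}

\begin{proof}
In $V$, fix a uniform ultrafilter $U$ on $\theta$, and choose it $\theta$-complete if $\theta$ is measurable. Let $\mathcal{X}$ be the set of all names of the form $\{\langle x,\bv{x\in\rho}\rangle\colon x\in B^\omega\}$, where $\rho$ is a symmetric name. These names are symmetric, the set $\mathcal{X}$ is closed under the action of $G$, and every subset of $\cantor$ in $N$ has a name in $\mathcal{X}$. For $\tau\in\mathcal{X}$ and $b\in B$ let
\[m_\tau(b)=\lim_{\alpha\to U}P(b\wedge\bv{u_\alpha\in\tau}).\]
The function $m_\tau$ is finitely additive and bounded by $P$, so it is $\sigma$-additive and has a density $f_\tau$ with respect to $P$. This density is a random variable with values in $[0,1]$, and I view it as a symmetric name for a real number.

If $b\leq\bv{\sigma=\tau}$ then $m_\sigma(b)=m_\tau(b)$. Therefore $\bv{\sigma=\tau}\leq\bv{f_\sigma=f_\tau}$, and the canonical name $\dot\mu$ for the set of pairs $\langle\tau,f_\tau\rangle$ with $\tau\in\mathcal{X}$ is forced to be a function. If $g\in G$, then $gu_\alpha=u_\alpha$ for $U$-many $\alpha$, and for these $\alpha$,
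\[gb\wedge\bv{u_\alpha\in g\tau}=g(b\wedge\bv{u_\alpha\in\tau}).\]
So $m_{g\tau}(gb)=m_\tau(b)$, which means that $f_{g\tau}=gf_\tau$. Thus $G$ fixes $\dot\mu$, and $\mu=\dot\mu/K$ belongs to $N$.

Clearly $\mu(\cantor)=1$. Any two disjoint subsets of $\cantor$ in $N$ have names $\tau_0,\tau_1\in\mathcal{X}$ which are forced to be disjoint. If $\tau\in\mathcal{X}$ names their union, then $m_\tau=m_{\tau_0}+m_{\tau_1}$. So $\mu$ is finitely additive.

For the invariance, let $\tau\in\mathcal{X}$, and use Proposition~\ref{twistproposition} to write a given $\lambda$-automorphism as $F(p/K,\cdot)$. Let $\sigma\in\mathcal{X}$ be the name for the preimage of $\tau$ under $F(p,\cdot)$, so that $\bv{x\in\sigma}=\bv{F(p,x)\in\tau}$ for every $B$-real $x$. Given $b\in B$, take a small set $S$ which contains $b$ and supports $\tau$. For $U$-many $\alpha$ there is $g\in G_{(S)}$ with $gu_\alpha=F(p,u_\alpha)$, and then
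\[g(b\wedge\bv{u_\alpha\in\tau})=b\wedge\bv{u_\alpha\in\sigma}.\]
As $g$ preserves $P$, it follows that $m_\sigma(b)=m_\tau(b)$. So $f_\sigma=f_\tau$ as required.

Finally, assume one of the additional hypotheses. A sequence of pairwise disjoint subsets of $\cantor$ in $N$ is given by a ground model sequence of names $\tau_n\in\mathcal{X}$ which are forced to be pairwise disjoint. Let $\tau\in\mathcal{X}$ name their union, and fix $b\in B$. The function
\[\alpha\mapsto\langle P(b\wedge\bv{u_\alpha\in\tau_n})\colon n\in\omega\rangle\]
is constant on a set in $U$. If $\theta$ is measurable, this holds because $U$ is $\theta$-complete and $2^{\aleph_0}<\theta$. In the exchangeable case, apply Definition~\ref{samplingdefinition}(3) to a small set which contains $b$ and supports all the names $\tau_n$. It follows that $m_\tau(b)=\sum_nm_{\tau_n}(b)$, and therefore $f_\tau=\sum_nf_{\tau_n}$.
\end{proof}

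\begin{corollary}
\label{volumecorollary}
If a system has a sampling sequence, then there is a volume in its model. Under either of the additional hypotheses of Theorem~\ref{measuretheorem}, there is a $\sigma$-additive volume.
\end{corollary}

\begin{proof}
Work in $N$, which has the same Borel sets and functions as $V[K]$. Recall that any two standard Borel spaces with nonatomic probability measures are isomorphic \cite[Theorem 17.41]{kechris}. This has two consequences. First, a $\lambda$-preserving Borel bijection between Borel sets of measure less than $1$ extends to a $\lambda$-automorphism, since the complements are isomorphic. Second, any two Borel sets of the same measure in $(0,1)$ are carried one to the other by a $\lambda$-automorphism, and so they have the same $\mu$-measure. By finite additivity, $\mu$ agrees with $\lambda$ on Borel sets of positive rational measure. By monotonicity, it agrees with $\lambda$ on all $\lambda$-measurable sets.

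For every half-open unit lattice cube $Q\subset\R^n$ fix a Borel bijection $\phi_Q\colon\cantor\to Q$ carrying $\lambda$ to Lebesgue measure, and let
\[\mu_n(X)=\sum_Q\mu(\phi_Q^{-1}(X\cap Q)).\]
This is a finitely additive extension of Lebesgue measure, and it is $\sigma$-additive if $\mu$ is. Let $\gamma$ be an isometry. A bounded set $X$ is covered by finitely many pairwise disjoint Borel sets $D$ of measure less than $1$, such that $D$ lies in one cube $Q$ and $\gamma D$ lies in one cube $Q'$. The map $\phi_{Q'}^{-1}\gamma\phi_Q$ on $\phi_Q^{-1}D$ extends to a $\lambda$-automorphism, so $\mu_n(\gamma(X\cap D))=\mu_n(X\cap D)$. Summing up, $\mu_n(\gamma X)=\mu_n(X)$. This equality extends to unbounded sets, because the $\mu_n$-measure of any set is the supremum of the measures of its bounded subsets.
\end{proof}

\section{Examples I: a random oracle}
\label{exampleIsection}

In this section, I prove Theorem~\ref{1theorem}. It is enough to deal with a single equivalence relation. Let $A\subset(\cantor)^3$ be an analytic set universal for analytic subsets of $(\cantor)^2$. Connect pairs $\langle z,x\rangle$ and $\langle z',x'\rangle$ if $z=z'$ and the points $x,x'$ are related in the equivalence relation generated by the section $A_z$. After identifying $(\cantor)^2$ with $\cantor$, this is an analytic equivalence relation $E$ on $\cantor$. In $V$ as well as in its extensions, every analytic equivalence relation on a Polish space is Borel reducible to $E$.

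The plan is to assign an independent uniform label to each $E$-class. The ordinary product measure does not serve this purpose, as it must be possible to ask for the label of a random point, of a point computed from that label, and so on. I use a transfinite version of the lazy sampling of a random oracle, a device familiar from cryptography \cite{br}.

\begin{definition}
Let $R=(\cantor)^{\omega_1}$, with the product $\sigma$-algebra and the product of copies of $\lambda$.
\begin{enumerate}
\item An \emph{oracle} is a function $\ell\colon\cantor\to\cantor$ constant on $E$-classes. Write $\Omega$ for the set of pairs $\langle r,\ell\rangle$, where $r\in R$ and $\ell$ is an oracle.
\item A \emph{program} is a sequence $s=\langle q_\xi\colon\xi<\delta\rangle$ of countable length, where each $q_\xi\colon R\times(\cantor)^\xi\to\cantor$ is a Borel function of countably many coordinates.
\item The \emph{transcript} $t_s(r,\ell)$ is the pair $\langle r,y\rangle$, where $y_\xi=\ell(q_\xi(r,y\restriction\xi))$ for every $\xi<\delta$. The point $q_\xi(r,y\restriction\xi)$ is the $\xi$-th \emph{query} and $y_\xi$ is the \emph{answer} to it. A query is \emph{new} if it is not $E$-related to any earlier query.
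\item The \emph{lazy run} of $s$ on $\langle r,v\rangle\in R\times(\cantor)^\delta$ is the pair $\langle r,y\rangle$ obtained by the following recursion. If the $\xi$-th query is new, then $y_\xi=v_\xi$. Otherwise, $y_\xi$ is the answer to the first query $E$-related to it. Write $P_s$ for the distribution of the lazy run when $\langle r,v\rangle$ has the product distribution.
\end{enumerate}
\end{definition}

\noindent A program reads only countably many coordinates of $r$. Analytic sets are universally measurable, and universally measurable maps between Polish spaces are closed under composition and countable products. So the distribution $P_s$ is well-defined. Note also that every lazy run is a transcript $t_s(r,\ell)$ for some oracle $\ell$. The key point is that unused queries have no effect on the distribution.

\begin{proposition}
\label{deletionproposition}
Suppose that a program $s$ consists of three consecutive blocks $s_0,s_1,s_2$, and that no query in $s_2$ depends on the answers in $s_1$. Then the lazy run of $s$, with the answers in $s_1$ erased, has the distribution $P_{s_0s_2}$.
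\end{proposition}

\begin{proof}
Argue by induction on the length of $s_2$, for all $s_0$ and $s_1$ at once. The case of length zero is clear. The limit case holds because a distribution on a product is determined by its finite dimensional marginals.

For the successor case, write $s_2=s_2'q$. In the lazy run of $s$, let $w$ consist of $r$ and the answers in $s_0$ and $s_2'$. By the induction hypothesis, $w$ has the correct distribution. Let $y$ be the answer to the last query $q(w)$. If $q(w)$ is $E$-related to a query in $s_0$ or $s_2'$, then $y$ repeats the answer to that query, just as it does in the lazy run of $s_0s_2$. It remains to show that for the other values of $w$, the answer $y$ is conditionally uniform. So let $\phi(w)$ be a bounded universally measurable function which vanishes whenever $q(w)$ is $E$-related to a query in $s_0$ or $s_2'$. Let $\psi$ be a bounded Borel function with $\int\psi\,d\lambda=0$. I must show that the expectation of $\phi(w)\psi(y)$ is zero.

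The event that the last query is new in $s$ contributes zero, since on this event $y$ is a fresh uniform point. For each position $\eta$ in the block $s_1$, let $M_\eta$ be the event that the $\eta$-th query is new and $E$-related to $q(w)$. These countably many disjoint events cover all remaining cases in which $\phi(w)\neq 0$. The contribution of $M_\eta$ is the expectation of
\[\phi(w)\,1_{M_\eta}\,\psi(y_\eta).\]
This is a function of $r$ and the answers in $s_0^+$ and $s_2'$, where $s_0^+=s\restriction(\eta+1)$. By the induction hypothesis, with $s_0^+$ as the first block, its expectation can be computed in the lazy run of $s_0^+s_2'$.

I claim that in this run, $\phi(w)1_{M_\eta}$ does not depend on $v_\eta$. Suppose that it is nonzero at some point $\langle r,v\rangle$. Then the $\eta$-th query is $E$-related to $q(w)$, while no query in $s_2'$ is. Now change $v_\eta$. The queries in $s_0^+$ stay the same. The queries in $s_2'$ do not read $y_\eta$. By induction along $s_2'$, they stay the same, remain unrelated to the $\eta$-th query, and receive the same answers. So $w$ and $1_{M_\eta}$ are unchanged, and the claim follows. Since $y_\eta=v_\eta$ holds on $M_\eta$, integration in $v_\eta$ shows that the contribution of $M_\eta$ is zero.
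\end{proof}

Countably many programs can be concatenated into one, in which each block reads only $r$ and its own answers. Therefore the sets $t_s^{-1}D$, for programs $s$ and measurable sets $D$, form a $\sigma$-algebra $\Sigma$ on $\Omega$. Define
\[P(t_s^{-1}D)=P_s(D).\]
By Proposition~\ref{deletionproposition}, this value does not change when $s$ is replaced with a concatenation in which $s$ is a block. So any countably many sets in $\Sigma$ can be evaluated using a single program $s$. Moreover, $t_s^{-1}D=\emptyset$ implies $P_s(D)=0$, as every lazy run is a transcript. It follows that $P$ is a well-defined $\sigma$-additive probability on $\Sigma$. Let $B$ be its measure algebra.

Every $B$-real is represented by a function $x=q\circ t_s$ on $\Omega$, where $q$ is a Borel function of countably many coordinates. Define $Lx$ by
\[(Lx)(r,\ell)=\ell(x(r,\ell)).\]
This is the last answer of the program $sq$, so it is $\Sigma$-measurable. Its class modulo null sets depends only on that of $x$. Thus $L$ is an operation on $B$-reals.

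\begin{proposition}
\label{oracleproposition}
For all $B$-reals $x,x'$, $\bv{Lx=Lx'}=\bv{x\mathrel{E}x'}$.
\end{proposition}

\begin{proof}
Take a program which includes both $x$ and $x'$ among its queries. The points $v_\xi$ are almost surely pairwise distinct. So in the lazy run, almost surely two queries get the same answer exactly when they are $E$-related. Thus, the events $Lx=Lx'$ and $x\mathrel{E}x'$ coincide up to a null set. To see that the latter event represents $\bv{x\mathrel{E}x'}$, find Borel sets $D_0\subset E\subset D_1$ whose difference is null for the joint distribution of $x,x'$. The two inclusions persist to the extension by Shoenfield absoluteness.
\end{proof}

For $\alpha<\omega_1$ let $u_\alpha$ be the $B$-real given by $u_\alpha(r,\ell)=r_\alpha$. Let $G$ be the group of all automorphisms of $B$ which commute with $L$ and move only countably many of the $B$-reals $u_\alpha$.

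\begin{proposition}
\label{exchangeproposition}
$\langle u_\alpha\colon\alpha<\omega_1\rangle$ is an exchangeable sampling sequence for the system $\langle B,G,\omega_1\rangle$.
\end{proposition}

\begin{proof}
Item (1) of Definition~\ref{samplingdefinition} is immediate. For the other items, first note that if $\Phi$ is an automorphism of the space $\langle\Omega,\Sigma,P\rangle$ which does not change the oracle, then $x\mapsto x\circ\Phi$ commutes with $L$. Now let $S\subset B$ be countable and let $p$ be a $B$-real. Represent $p$ and the elements of $S$ using one program $s_0$. Let $J\subset\omega_1$ be a countable set such that $s_0$ and these representatives read no coordinates of $r$ outside $J$.

If $\alpha,\beta\notin J$, then the transposition of the coordinates $r_\alpha$ and $r_\beta$ preserves $\Sigma$ and $P$. It induces an element of $G_{(S)}$ sending $u_\alpha$ to $u_\beta$. This proves (3).

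For (2), let $F$ be a twist and $\alpha\notin J$. Let $\Phi(r,\ell)=\langle r',\ell\rangle$, where $r'$ is obtained from $r$ by replacing $r_\alpha$ with $F(p(r,\ell),r_\alpha)$. Since $p\circ\Phi=p$, the map $\Phi$ is a bijection, and its inverse has the same form. It will be enough to show that $\Phi$ is measurable and preserves $P$, since then it induces the required element of $G_{(S)}$.

Given a program $s$, let $s^*$ be the program which first runs $s_0$, computes $r'$, and then runs $s$ with $r'$ in place of $r$. The function $t_s\circ\Phi$ is a measurable function of $t_{s^*}$: it consists of $r'$ and the answers in the second block. Consider the lazy run of $s^*$ on $\langle r,v\rangle$. The value of $p$ in this run depends only on $r\restriction J$ and $v$. By the Fubini theorem, the pair $\langle r',v\rangle$ again has the product distribution. In addition, the answers are exactly those of the lazy run of the concatenation $s_0s$ on $\langle r',v\rangle$. By Proposition~\ref{deletionproposition}, $r'$ together with the answers in the second block has the distribution $P_s$. So $t_s\circ\Phi$ and $t_s$ have the same distribution, as required.
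\end{proof}

\begin{proof}[Proof of Theorem~\ref{1theorem}]
Let $N$ be the model of the system $\langle B,G,\omega_1\rangle$. It satisfies DC by Proposition~\ref{dcproposition}. It has a $\sigma$-additive volume by Proposition~\ref{exchangeproposition} and Corollary~\ref{volumecorollary}. The canonical name for the set of all pairs $\langle x,Lx\rangle$ is fixed by $G$, so its value belongs to $N$. By Proposition~\ref{oracleproposition}, this value is a function from $\cantor$ to $\cantor$ which takes equal values at two points exactly when they are $E$-related. So it induces an injection of $\cantor/E$ into $\cantor$. By the choice of $E$, the quotient of every analytic equivalence relation injects into $\cantor$ in $N$.
\end{proof}

\section{Examples II: a tower of labelings}
\label{exampleIIsection}

For Theorem~\ref{2theorem}, all sets of the final model must be labeled, including those defined from the labels. I arrange that every symmetric name has a small orbit. The equalities within one orbit then form a small amount of data, which can be caught by bookkeeping. I use the following standard fact several times.

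\begin{fact}
\label{lawfact}
Suppose that two probability algebras are generated by families of random variables with the same index set and the same finite dimensional distributions. Then there is a unique isomorphism between the algebras which carries the first family to the second.
\end{fact}

\begin{definition}
Let $H$ be a group acting by automorphisms on a probability algebra $A$. A \emph{pattern} is a set $I$ with an action of $H$, together with elements $e_{ij}\in A$ for $i,j\in I$ such that
\[e_{ii}=1,\qquad e_{ij}=e_{ji},\qquad e_{ij}\wedge e_{jk}\leq e_{ik},\qquad he_{ij}=e_{hi,hj}\quad(h\in H).\]
\end{definition}

\noindent In other words, a pattern is an equivariant random equivalence relation on $I$. The next proposition builds the Bernoulli shift over its classes.

\begin{proposition}
\label{labelproposition}
For every pattern as above there are a probability algebra $A'\supset A$, an extension of the action of $H$ to $A'$, and $A'$-reals $y_i$ for $i\in I$ such that
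\begin{enumerate}
\item $A'$ is generated by $A$ and the $A'$-reals $y_i$;
\item each $y_i$ is uniform and independent of $A$;
\item $\bv{y_i=y_j}=e_{ij}$ and $hy_i=y_{hi}$ for all $i,j\in I$ and $h\in H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Well-order $I$, and adjoin to $A$ uniform random variables $v_j$ for $j\in I$, independent of each other and of $A$. For a fixed $i$, the elements $d_{ij}=e_{ij}-\bigvee_{k<j}e_{ik}$ form a partition of unity in $A$, and only countably many of them are nonzero. Let $y_i$ be equal to $v_j$ on $d_{ij}$, and let $A'$ be generated by $A$ and all $y_i$. Items (1) and (2) and the equality $\bv{y_i=y_j}=e_{ij}$ are immediate.

Let $i_0,\dots,i_{n-1}\in I$. For an equivalence relation $\rho$ on $n$, let $a_\rho\in A$ be the meet of the elements $e_{i_ki_l}$ for $\rho$-related pairs $k,l$ and of their complements for unrelated pairs. For $a\in A$ and Borel sets $D_k\subset\cantor$,
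\[P\Big(a\wedge\bigwedge_{k<n}\bv{y_{i_k}\in D_k}\Big)=\sum_\rho P(a\wedge a_\rho)\prod_{c\in n/\rho}\lambda\Big(\bigcap_{k\in c}D_k\Big).\]
To check this, split each $a_\rho$ into countably many pieces on which every $y_{i_k}$ is equal to a fixed $v_j$. The right hand side does not change if $a$ is replaced with $ha$ and each $i_k$ with $hi_k$. By Fact~\ref{lawfact}, there is a unique automorphism of $A'$ which acts as $h$ on $A$ and sends each $y_i$ to $y_{hi}$. By the uniqueness, these automorphisms form an action of $H$.
\end{proof}

\subsection{The construction}

Fix an uncountable cardinal $\theta$ with $\theta^{<\theta}=\theta$; it is necessarily regular. By recursion on $\alpha\leq\theta$, I build an increasing chain of probability algebras $B_\alpha$ and groups $G_\alpha$ of automorphisms of $B_\alpha$ so that
\begin{itemize}
\item if $\alpha<\theta$, then $B_\alpha$ has small weight and $G_\alpha$ is small;
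\item if $\beta<\alpha$, then every element of $G_\alpha$ maps $B_\beta$ onto itself and restricts to an element of $G_\beta$;
\item there is a commuting system of group embeddings $G_\beta\to G_\alpha$, each of which sends an automorphism to an extension of it.
\end{itemize}

\noindent A \emph{task} over $B_\beta$ is one of the following: a pattern for the action of $G_\beta$ on $B_\beta$ whose index set is an ordinal below $\theta$, or a pair $\langle F,p\rangle$ consisting of a twist and a $B_\beta$-real. Since $|B_\beta|\leq\theta$, there are at most $\theta$ many tasks over $B_\beta$. As soon as $B_\beta$ and $G_\beta$ are defined, enumerate them by ordinals below $\theta$. A task over $B_\beta$ is \emph{active} at stage $\alpha$ if $\beta\leq\alpha$ and its index is at most $\alpha$. At each stage the set of active tasks is small, and every task is active at all sufficiently late stages.

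Let $B_0$ and $G_0$ be trivial. At a limit stage $\alpha$, let $B_\alpha$ be the metric completion of $\bigcup_{\beta<\alpha}B_\beta$. Let $G_\alpha$ be the direct limit of the earlier groups, acting on $B_\alpha$ by continuous extension.

The step from $\alpha$ to $\alpha+1$ has two parts. First, an active pattern over $B_\beta$ is also a pattern for the action of $G_\alpha$ on $B_\alpha$, where $G_\alpha$ acts on the index set through the restriction map to $G_\beta$. Form the disjoint union of all active patterns and one extra fixed point $*$, putting $e_{ij}=0$ for indices in different parts. Proposition~\ref{labelproposition} gives an algebra $B'_\alpha\supset B_\alpha$, an action of $G_\alpha$ on it, and labels $y_i$. Write $z_\alpha=y_*$.

Second, let $B_{\alpha+1}$ be generated by $B'_\alpha$ and a uniform random variable $u_\alpha$ independent of $B'_\alpha$. Extend each element of $G_\alpha$ from $B'_\alpha$ to $B_{\alpha+1}$ so that it fixes $u_\alpha$. Let $\langle F,p\rangle$ be an active task. By the Fubini theorem, $F(p,u_\alpha)$ is uniform and independent of $B'_\alpha$. Together with $B'_\alpha$ it generates $B_{\alpha+1}$, since $u_\alpha$ is a Borel function of $p$ and $F(p,u_\alpha)$. By Fact~\ref{lawfact}, there is an automorphism $t_{F,p}$ of $B_{\alpha+1}$ which fixes $B'_\alpha$ pointwise and sends $u_\alpha$ to $F(p,u_\alpha)$. Let $G_{\alpha+1}$ be generated by the extended elements of $G_\alpha$ and these automorphisms $t_{F,p}$. The recursion demands are clearly preserved.

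In the end, let $B=B_\theta$ and $G=G_\theta$. Since $\theta$ is regular and uncountable, $B=\bigcup_{\alpha<\theta}B_\alpha$ holds, $|B|\leq\theta$, and every small subset of $B$ is contained in some $B_\alpha$ with $\alpha<\theta$. If $y_i$ is a label introduced for a pattern over $B_\beta$, then
\begin{equation}
\label{equivariance}
gy_i=y_{(g\restriction B_\beta)i}\quad\text{for every }g\in G.
\end{equation}
Indeed, if the label was introduced at stage $\alpha$, this holds for the generators of $G_{\alpha+1}$, and $g\restriction B_{\alpha+1}\in G_{\alpha+1}$. For the same reason, $G$ fixes each $z_\alpha$.

\begin{proposition}
\label{towerproposition}
$\langle u_\alpha\colon\alpha<\theta\rangle$ is a sampling sequence for $\langle B,G,\theta\rangle$.
\end{proposition}

\begin{proof}
Every $g\in G$ is the image of an element of some $G_\beta$ with $\beta<\theta$, and then it fixes $u_\alpha$ for all $\alpha\geq\beta$. Now let $S\subset B$ be small, $F$ a twist, and $p$ a $B$-real. For all sufficiently large $\alpha$, $S\subset B_\alpha$ holds and the task $\langle F,p\rangle$ is active at stage $\alpha$. The image in $G$ of the automorphism $t_{F,p}$ from that stage belongs to $G_{(S)}$ and sends $u_\alpha$ to $F(p,u_\alpha)$.
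\end{proof}

\subsection{Cardinalities in the model}

Let $K\subset B$ be generic and let $N$ be the model of the system. In this subsection, $|X|$ denotes the cardinality of $X$ in $V[K]$. Cardinals and cofinalities of $V[K]$ are the same as those of $V$.

\begin{proposition}
\label{injectionproposition}
Let $X\in N$ and let $\delta\geq|X|$ be an infinite cardinal. In $N$ there is an injection of $X$ into $\delta\times\cantor$ such that for each $\xi<\delta$, the preimage of $\{\xi\}\times\cantor$ is small in $V[K]$.
\end{proposition}

\begin{proof}
First work in $V$, and let $\tau$ be a symmetric name with orbit $I$ under $G$. For all sufficiently large $\beta<\theta$, the group $G_{(B_\beta)}$ fixes $\tau$. This group is the kernel of the restriction map from $G$ onto $G_\beta$. Being normal, it fixes every name in $I$. So the action of $G$ on $I$ factors through $G_\beta$, and $I$ is small. Increasing $\beta$, I may assume that the values $e_{\sigma\sigma'}=\bv{\sigma=\sigma'}$ for $\sigma,\sigma'\in I$ all belong to $B_\beta$. They form a pattern, and a copy of this pattern is active at some stage. By (\ref{equivariance}), there are $B$-reals $y_\sigma$ for $\sigma\in I$ such that
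\[\bv{y_\sigma=y_{\sigma'}}=\bv{\sigma=\sigma'}\qquad\text{and}\qquad gy_\sigma=y_{g\sigma}\quad(g\in G).\]
The canonical name $\dot\iota_\tau$ for the set of pairs $\langle\sigma,y_\sigma\rangle$ is therefore symmetric and fixed by all of $G$. It is forced to be an injection into $\cantor$, with a small domain which contains $\tau$.

By the c.c.c., there is in $V$ a sequence $\langle\tau_\xi\colon\xi<\delta\rangle$ of symmetric names whose values cover $X$. Choose a name $\dot\iota_{\tau_\xi}$ for each $\xi$. All these names are fixed by $G$, so the sequence $\langle\iota_\xi\colon\xi<\delta\rangle$ of their values belongs to $N$. Send $x\in X$ to $\langle\xi,\iota_\xi(x)\rangle$, where $\xi$ is least such that $x$ is in the domain of $\iota_\xi$.
\end{proof}

\begin{proposition}
\label{partitionproposition}
The model $N$ satisfies (A) and (B).
\end{proposition}

\begin{proof}
Principle (A) is immediate from Proposition~\ref{injectionproposition}. For (B), first observe that $z_\alpha$ is uniform and independent of $B_\alpha$, so it is forced to differ from all $z_\beta$ with $\beta<\alpha$. As $G$ fixes each $z_\alpha$, the model $N$ contains an injection of $\theta$ into $\cantor$. It therefore contains an injection of $\theta\times\cantor$ into $\cantor$.

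Let $Y\in N$, and let $Z$ be a surjective image of $\power(Y)$ in $N$. The case of finite $Y$ is trivial, so assume that $\delta=|Y|$ is infinite. Counting names shows that $|Z|\leq(\theta^\delta)^V$.

Suppose first that $\delta<\theta$. Then $|Z|\leq\theta$. By Proposition~\ref{injectionproposition}, in $N$ the set $Z$ injects into $\theta\times\cantor$ and hence into $\cantor$. By DC, $Y$ has a countably infinite subset, so $\cantor$ injects into $\power(Y)$.

Now suppose that $\delta\geq\theta$, and let $\varepsilon=(2^\delta)^V$, so that $|Z|\leq\varepsilon$. Apply Proposition~\ref{injectionproposition} to $Y$ and take the first coordinate of the injection. This is a map in $N$ from $Y$ to $\delta$ with small fibers. As $\theta$ is regular, its range has cardinality $\delta$, and so order type $\delta$. Thus in $N$, the set $Y$ maps onto $\delta$ and $\power(\delta)$ injects into $\power(Y)$. Next, $\varepsilon\times\cantor$ injects into $\power(\delta)$ in $N$: identify $\delta$ with the disjoint union of $\delta$ and $\omega$, and use the ground model subsets of the first part and arbitrary subsets of the second. Finally, $Z$ injects into $\varepsilon\times\cantor$ by Proposition~\ref{injectionproposition}. The composition of these maps is an injection of $Z$ into $\power(Y)$.
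\end{proof}

\begin{proof}[Proof of Theorem~\ref{2theorem}]
Start with a model of ZFC+CH and let $\theta=\omega_1$. The model $N$ satisfies DC by Proposition~\ref{dcproposition}, and (A) and (B) by Proposition~\ref{partitionproposition}. It has a volume by Proposition~\ref{towerproposition} and Corollary~\ref{volumecorollary}.
\end{proof}

\noindent Starting from GCH and $\theta=\kappa^+$ instead, the same proof gives $\mathrm{DC}_\kappa$ in place of DC for any prescribed infinite cardinal $\kappa$.

\section{Consistency strength}
\label{strengthsection}

If $\theta$ is measurable, then $\theta^{<\theta}=\theta$ and the construction of Section~\ref{exampleIIsection} applies. By Corollary~\ref{volumecorollary}, the resulting model has a $\sigma$-additive volume. This proves one direction of Theorem~\ref{3theorem}. The other direction rests on the following proposition.

\begin{proposition}
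\label{lowerproposition}
(ZF+DC) Assume (A) and (B). If $\mu$ is a translation invariant $\sigma$-additive measure on $\power(\R)$ with $\mu([0,1])=1$, then $[0,1]$ is the union of a well-ordered sequence of $\mu$-null sets.
\end{proposition}

\begin{proof}
Let $\kappa$ be the least ordinal which does not inject into $\R$. Every ordinal below $\kappa$ is the order type of a well-ordering of a set of reals, so $\power(\R)$ maps onto $\kappa$. By (B), there is a sequence $\langle S_\xi\colon\xi<\kappa\rangle$ of pairwise distinct sets of reals. There is a perfect set of reals linearly independent over $\Q$, and I may assume that all the sets $S_\xi$ are subsets of it. Let $H_\xi$ be the $\Q$-linear span of $S_\xi$. These spaces are pairwise distinct.

Use (A) to fix an injection $\iota\colon\power(\R)\to\delta\times\R$, and write
\[\iota(x+H_\xi)=\langle o_\xi(x),f_\xi(x)\rangle.\]
For distinct $\xi,\eta<\kappa$ and for $a,b<\delta$ let
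\[X_{\xi\eta ab}=\{x\in[0,1]\colon f_\xi(x)=f_\eta(x),\ o_\xi(x)=a,\ o_\eta(x)=b\}.\]
These sets are indexed by a well-orderable set. They cover $[0,1]$, because for no $x$ can the map $\xi\mapsto f_\xi(x)$ be an injection.

It remains to show that each set $X=X_{\xi\eta ab}$ is null. By symmetry, assume that there is a point $c\in H_\xi\setminus H_\eta$. Suppose that $q\in\Q$ and that both $x$ and $x+qc$ belong to $X$. Since $qc\in H_\xi$,
\[f_\eta(x)=f_\xi(x)=f_\xi(x+qc)=f_\eta(x+qc).\]
Also $o_\eta(x)=b=o_\eta(x+qc)$. As $\iota$ is injective, $qc\in H_\eta$ holds, and so $q=0$. Thus the translates $X+qc$ for $q\in\Q$ are pairwise disjoint. Infinitely many of them lie in a single bounded interval, so $\mu(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{3theorem}]
Assume ZF+DC, (A), (B), and the existence of a $\sigma$-additive volume. Let $\langle X_\alpha\colon\alpha<\gamma\rangle$ be a cover of $[0,1]$ by null sets as in Proposition~\ref{lowerproposition}. Send each $x\in[0,1]$ to the least $\alpha$ with $x\in X_\alpha$. The image of $\mu\restriction[0,1]$ under this map is a $\sigma$-additive probability measure $\nu$ on $\power(\gamma)$ which vanishes on singletons. Let
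\[W=\{\langle Y,q\rangle\colon Y\subset\gamma,\ q\in\Q,\ q<\nu(Y)\}.\]
The model $L[W]$ satisfies ZFC. The restriction of $\nu$ to it belongs to it, and is there a $\sigma$-additive probability measure on all subsets of $\gamma$ vanishing on singletons. By a theorem of Ulam, the least cardinal carrying such a measure is real-valued measurable \cite[Chapter 10]{jech}. By a theorem of Solovay, a real-valued measurable cardinal is measurable in an inner model \cite[Theorem 22.1]{jech}.
\end{proof}

\noindent The arguments above leave two natural questions open. The first concerns partitions of sets other than power sets. The second concerns the gap between Theorems~\ref{1theorem} and~\ref{3theorem}.

\begin{question}
Is the full partition principle consistent with the failure of the Banach--Tarski paradox?
\end{question}

\begin{question}
Is it consistent relative to ZF alone that DC holds, there is a $\sigma$-additive volume, and every surjective image of $\R$ injects into $\R$?
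\end{question}

\end{document}
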